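\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defs}[lemma]{Definitions}
\newtheorem{example}[lemma]{Example}
\newtheorem{question}[lemma]{Question}
\newtheorem{subsec}[lemma]{}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\X}{\mathsf X}
\newcommand{\lt}{\mathfrak t}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\PGL}{\mathbf{PGL}}
\newcommand{\SU}{\mathbf{SU}}
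\newcommand{\PGU}{\mathbf{PGU}}
\newcommand{\UU}{\mathbf U}
\newcommand{\SO}{\mathbf{SO}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\Spin}{\mathbf{Spin}}
\newcommand{\GG}{\mathbf G_2}
\newcommand{\TA}{\mathbf A}
\newcommand{\ov}{\overline}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\sgn}{sgn}

\title{Real reductive Cayley groups of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20G20, 20G15, 14E05}
\keywords{Cayley group, stably Cayley group, algebraic torus, equivariant birational map}

\begin{document}

\begin{abstract}
We determine all stably Cayley reductive groups over $\R$, of any rank and with any center,
and show that each of them becomes Cayley after multiplication by $\Gm^2$.
We decide which of them are Cayley, except in three explicit families whose members have rank at least $4$.
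Over an arbitrary field, of any characteristic, we classify the Cayley groups that are absolutely simple or have rank at most $2$.
\end{abstract}

\maketitle

\section{Introduction}

In this paper reductive groups are connected, and rank means absolute rank.
We study two notions introduced by Lemire, Popov and Reichstein.

\begin{defs}[\cite{LPR}]
A reductive group $G$ over a field $K$ is \emph{Cayley} if some $K$-birational map $G\dashrightarrow\Lie(G)$
carries the conjugation action to the adjoint action.
It is \emph{stably Cayley} if $G\times\Gm^r$ is Cayley for some $r\ge0$.
\end{defs}

Over an algebraically closed field of characteristic $0$, the simple groups with either property are listed in \cite{LPR};
the case of $\GG$ rests on work of Iskovskikh \cite{Isk}.
Over any field of characteristic $0$, the stably Cayley groups are known among simple groups \cite{BKLR} and among semisimple groups \cite{BK}.
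Borovoi and Dolgachev \cite[Theorem 1.2]{B} proved that a real reductive group of rank $\le2$ is Cayley
unless it has type $\GG$ or is an inner twist of $\SL_{3,\R}$ or $\PGU_3$.
We extend this theorem in two directions: to real groups of any rank, and to any field.

Let $G$ be a real reductive group with radical $Z$, and put $\ov G=G/Z$.
The group $\ov G$ is uniquely a direct product of directly indecomposable normal $\R$-subgroups, which we call the \emph{factors} of $\ov G$.
A factor is \emph{admissible} if it is a real form, or the Weil restriction from $\C$ to $\R$, of one of the groups
\begin{equation}\label{eq:list}
\SL_3,\quad \PGL_n\ (n\ge2),\quad \SO_n\ (n\ge4),\quad \Sp_{2n}\ (n\ge1),\quad \GG.
\end{equation}
Let $\mu$ be the kernel of the universal covering $\widetilde G\to\ov G$.
The natural map $\widetilde G\to G$ sends $\mu$ into $Z$.
Write $\Gamma=\Gal(\C/\R)$, and write $\X$ for the group of geometric characters.
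If all factors are admissible, then $H^1(\Gamma,\X(\mu))=\F_2^I$,
where $I$ is the set of factors that are real forms of $\PGL_{2n}$ ($n\ge1$) or of $\SO_n$ ($n\ge4$). We set
\[
C(G)=\operatorname{im}\bigl[H^1(\Gamma,\X(Z))\to H^1(\Gamma,\X(\mu))\bigr]\subset\F_2^I .
\]
Let $P\subset I$ consist of the outer forms of $\PGL_{2n}$ with $n\ge2$, and let $P_1\subset I$ consist of the forms of $\PGL_2$.

\begin{theorem}\label{thm:stable}
For a real reductive group $G$ the following are equivalent:
\begin{enumerate}
\item[(a)] $G$ is stably Cayley;
\item[(b)] $G\times\Gm^2$ is Cayley;
\item[(c)] all factors of $\ov G$ are admissible, and $C(G)$ is a coordinate subspace $\F_2^J$ with $P\subset J\subset P\cup P_1$.
\end{enumerate}
\end{theorem}

Thus the center matters over $\R$, in both directions.
The group $\UU_4$ satisfies (c), while $\PGU_4$ does not.
For $n\ge4$ the group $\SO_n$ satisfies (c), while $\Spin^c_n=(\Spin_n\times\UU_1)/\mu_2$ does not.

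Call a factor \emph{exceptional} if it is an inner twist of $\SL_{3,\R}$ or $\PGU_3$, a real form of $\GG$, or $R_{\C/\R}\GG$.
Let $a$ be the number of exceptional factors of type $\TA_2$.
For a non-exceptional factor $H$, let $s(H)$ be the number of simple components of $H_\C$ whose Weyl group does not contain $-1$,
those of type $\TA_{2k}$ with $k\ge2$ being counted twice.
Put $s=\dim Z+\sum_H s(H)$, the sum being over the non-exceptional factors.

\begin{theorem}\label{thm:real}
Let $G$ be a stably Cayley real reductive group.
\begin{enumerate}
\item[(i)] If no factor is exceptional, then $G$ is Cayley.
\item[(ii)] Suppose that $s\ge1$, and that $s+a\ge2$ if $R_{\C/\R}\GG$ is a factor. Then $G$ is Cayley.
\item[(iii)] Suppose that $s=0$ and that some factor is exceptional.
If $a=0$, or if $a=1$ and all the other factors are inner twists of split groups, then $G$ is not Cayley.
\end{enumerate}
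\end{theorem}

These two theorems decide the Cayley property for all real reductive groups of rank $\le3$, for all $\R$-simple groups,
for all groups with $\dim Z\ge2$, and for all non-semisimple groups without a factor $R_{\C/\R}\GG$.
They fall short of a complete classification in exactly the following cases, which we leave open.

\begin{question}
Is any stably Cayley real group in the following families Cayley?
\begin{enumerate}
\item $s=0$ and $a\ge2$; for example, $\SL_{3,\R}\times\SL_{3,\R}$.
\item $s=0$, $a=1$, and another factor is not an inner twist of a split group; for example, $\SL_{3,\R}\times R_{\C/\R}\SL_2$.
\item $s=1$, $a=0$, and $R_{\C/\R}\GG$ is a factor; for example, $\Gm\times R_{\C/\R}\GG$.
\end{enumerate}
\end{question}

In the second direction our answer is complete.
For a quadratic \'etale $K$-algebra $L$, let $\UU_n(L)$, $\SU_n(L)$, $\PGU_n(L)$ be the groups of the standard Hermitian form.
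For split $L$ they are $\GL_n$, $\SL_n$, $\PGL_n$.
Put $K_\zeta=K[x]/(x^2+x+1)$.

\begin{theorem}\label{thm:field}
Let $K$ be any field, of characteristic $p\ge0$.
Let $G$ be a reductive $K$-group that is absolutely simple or has rank $\le2$.
Then $G$ is Cayley if and only if one of the following holds:
\begin{enumerate}
\item $G$ is a torus, a form of $\GL_2$, an inner form of $\PGL_n$ with $n\ge3$, or any form of $\PGL_n$ with odd $n\ge5$;
\item $p\ne2$, and $G$ is a form of $\SO_n$ or $\Sp_{2n}$, or all simple components of $G$ have type $\TA_1$;
\item $p\ne3$, and $G$ is an inner twist of $\SU_3(K_\zeta)$;
\item $p=3$, and $G$ has type $\TA_2$ or $\GG$.
\end{enumerate}
\end{theorem}

In particular, $\GG$ is Cayley in characteristic $3$ and in no other characteristic.
Theorem \ref{thm:field} and Proposition \ref{prop:line} answer Questions 1.5 and 1.4 of \cite{B} affirmatively.

Several ingredients have precedents.
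Over algebraically closed fields of characteristic $0$, the toric statement behind the Cayley property of $\GG\times\Gm$ is \cite[Proposition 12]{BBT},
and the one behind its failure for $\GG\times\SL_2$ is in \cite[\S5, Case (F)]{CTZ}.
The usefulness of odd $n$ in the geometry of $M_{0,n}$ was shown by Florence and Reichstein \cite{FR}.
Our parity invariant of surfaces is inspired by the birational symbols which are used in \cite{HKT} to reprove Iskovskikh's theorem.

Section \ref{sec:prelim} reduces the problem to tori.
Theorem \ref{thm:field} is proved in Section \ref{sec:easy}, apart from the types $\TA_2$ and $\GG$, which occupy Section \ref{sec:rank2}.
Section \ref{sec:stable} proves the implication (a)$\Rightarrow$(c) of Theorem \ref{thm:stable}.
The remaining assertions are proved in Section \ref{sec:products}.

\section{Preliminary remarks}\label{sec:prelim}

Throughout, $T$ is a maximal torus of $G$, $\lt=\Lie(T)$, and $W$ is the Weyl group, regarded as a finite \'etale $K$-group.
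We write $X\sim Y$ if $X$ and $Y$ are $W$-equivariantly birational over $K$.
In a product $X\times\A^r$ the action on $\A^r$ is trivial.
The elementary symmetric polynomials are denoted by $e_k$.

\begin{lemma}[well known]\label{lem:90}
Let $W$ act faithfully on a geometrically integral variety $Y$.
Let $X\to Y$ be an equivariant affine bundle, or an equivariant torsor under a quasi-trivial torus with trivial $W$-action,
of relative dimension $r$. Then $X\sim Y\times\A^r$.
\end{lemma}

\begin{proof}
The action on $Y$ is generically free, so $X$ descends to the field $K(Y)^W$. There it is trivial by Hilbert's Theorem 90.
\end{proof}

In characteristic $0$ the next statement is \cite[Corollary 6.5]{BKLR}.

\begin{proposition}\label{prop:torus}
Over any field, $G$ is Cayley if and only if $T\sim\lt$.
\end{proposition}

\begin{proof}
An equivariant birational map restricts to an isomorphism between $G$-stable dense open subsets of $G$ and $\Lie(G)$.
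The first subset meets $T$, because the conjugates of $T$ are dense.
The fixed subschemes of $T$ in $G$ and $\Lie(G)$ are $T$ and $\lt$. Taking fixed subschemes gives $T\sim\lt$.

Conversely, let $T\sim\lt$. Then $W$ acts faithfully on $\lt$.
The reflection in a root $\alpha$ acts by $x\mapsto x-d\alpha(x)\,d\alpha^\vee(1)$, so $d\alpha\ne0$.
Hence no root takes the value $1$ at a general element of $T$, and no $d\alpha$ vanishes at a general element of $\lt$.
The connected centralizer of such an element is $T$.
If $N$ is the normalizer of $T$, it follows that the maps $(G\times T)/N\to G$ and $(G\times\lt)/N\to\Lie(G)$
are injective and \'etale on dense open subsets, hence birational.
An equivalence $T\sim\lt$ therefore induces a $G$-equivariant birational map.
\end{proof}

\begin{remark}\label{rem:known}
We use the following facts from \cite[\S2]{B}.
The Cayley property is preserved by products, field extensions, separable Weil restriction and inner twisting.
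If $p\ne2$, the classical Cayley transform shows that all forms of $\SO_n$ and $\Sp_{2n}$ are Cayley.
Moreover, $\UU_n(L)$ is Cayley in every characteristic.
Indeed, its diagonal torus is $U^n$, where $U=\UU_1(L)$ is a rational curve, and $W=\Sym_n$ permutes the coordinates.
\end{remark}

A torus is stably rational if and only if its character lattice is quasi-permutation,
that is, the kernel of a surjection of permutation lattices \cite[\S4.7]{V}.
Let $\Pi\subset\operatorname{Aut}\X(T)$ be generated by $W$ and the image of the Galois group.

\begin{lemma}\label{lem:twist}
If $G$ is stably Cayley, then the twist of $T$ by any $W$-torsor over any field $F\supset K$ is stably rational.
In particular, $\X(T)$ is a quasi-permutation $\Pi$-lattice.
\end{lemma}

\begin{proof}
Twist an equivalence $T\times\A^r\sim\lt\times\A^r$, and note that a twist of $\lt$ is a vector space.
For the generic torsor, over $K(T)^W$, the Galois group acts on $\X(T)$ through all of $\Pi$.
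\end{proof}

In characteristic $0$ the last condition is also sufficient \cite[Theorem 1.3]{BKLR}.

\begin{example}\label{ex:lattices}
The following lattices are not quasi-permutation; both occur in Kunyavski\u\i's classification \cite{Ku}.
\begin{enumerate}
\item $M_1=\Z[V]/\Z\sum_{g\in V}g$ for $V=(\Z/2)^2$; see \cite[Proposition 1.6]{BK}.
\item $M_2=\{n\in\Z^3\mid n_1+n_2+n_3\text{ even}\}$, with $(\Z/2)^3$ acting by sign changes.
It is the character lattice of the complex group $\SL_2^3/\mu_2$, with $\mu_2$ embedded diagonally.
This group is not stably Cayley, because by \cite[Theorem 0.2]{BK} a complex semisimple group is stably Cayley
exactly when it is a direct product of groups from \eqref{eq:list}.
\end{enumerate}
\end{example}

\section{Proof of Theorem \ref{thm:field}, easy cases}\label{sec:easy}

The first proposition is treated by other arguments in \cite[Example 2.2 and Appendix B]{B}.

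\begin{proposition}\label{prop:PGL}
For $n\ge3$ the group $\PGL_n$ is Cayley over every field.
\end{proposition}

\begin{proof}
We have $T=\Gm^n/\Gm\subset\PP^{n-1}$ and $\lt=\A^n/\Ga$.
The function $(x_i-x_j)/(x_i-x_k)$ on $\PP(\lt)$ determines the triple $(i,j,k)$ through its zero and its pole.
So $\Sym_n$ acts faithfully on $\PP(\lt)$.
Projection from $(1:\dots:1)$ makes the complement of this point in $\PP^{n-1}$ a line bundle over $\PP(\lt)$,
while $\lt\smallsetminus\{0\}$ is a $\Gm$-torsor over $\PP(\lt)$.
By Lemma \ref{lem:90}, $T\sim\PP(\lt)\times\A^1\sim\lt$.
\end{proof}

\begin{proposition}\label{prop:PGU}
Let $n\ge5$ be odd, and let $T$ be the diagonal torus of $\PGU_n(L)$.
Then $T\sim M_{0,n}\times\A^2\sim\lt$. In particular, $\PGU_n(L)$ is Cayley.
\end{proposition}

\begin{proof}
Identify $U=\UU_1(L)$ with $L^\times/K^\times$.
Then $U$ is a subgroup of $\PGL_2$, and also the open orbit of this subgroup in $\PP^1=\PP(L)$. Hence
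\[
T=U^n/U\sim(\PP^1)^n/U,\qquad \lt\simeq\A^n/\Ga\sim(\PP^1)^n/\Ga .
\]
The variety of $n$-tuples of distinct points is an $\Sym_n$-equivariant $\PGL_2$-torsor over the moduli space $M_{0,n}$.
A permutation acting trivially on $M_{0,n}$ fixes every cross-ratio, hence every $4$-element set of indices, and so is trivial.
The torsor therefore descends to $K(M_{0,n})^{\Sym_n}$.
The associated conic carries the marked points, a divisor of odd degree.
So the conic has a rational point, and the descended torsor is trivial.

Thus $(\PP^1)^n$ is birational to $M_{0,n}\times\PGL_2$, equivariantly for $\Sym_n\times\PGL_2$.
Passing to quotients, we get $T\sim M_{0,n}\times(\PGL_2/U)$ and $\lt\sim M_{0,n}\times(\PGL_2/\Ga)$.
The surface $\PGL_2/U$ is open in $R_{L/K}\PP^1$, and $\PGL_2/\Ga$ is a $\Gm$-torsor over $\PP^1$. Both are rational.
\end{proof}

\begin{subsec}\emph{Proof of Theorem \ref{thm:field} modulo Section \ref{sec:rank2}.}
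The types $\TA_2$ and $\GG$ are settled by Propositions \ref{prop:PGL}, \ref{prop:3}, \ref{prop:SU} and \ref{prop:neg}.
We consider the other groups.

Let $G$ be absolutely simple and Cayley. By Lemma \ref{lem:twist}, $\X(T)$ is quasi-permutation.
The pair $(\Pi,\X(T))$ depends only on the root datum and a group of diagram automorphisms, so it also occurs in characteristic $0$.
By \cite[Theorems 1.3 and 1.4]{BKLR}, $G$ is then a form of $\SO_n$, of $\Sp_{2n}$, or of $\PGL_n$ with $n$ odd, or an inner form of $\PGL_n$.
The forms of $\PGL_n$, $n\ge4$, in this list are Cayley by Propositions \ref{prop:PGL} and \ref{prop:PGU}.
The orthogonal and symplectic groups, including $\PGL_2=\SO_3$, are Cayley if $p\ne2$.
If $p=2$ they are not, since the sign changes in $W$ act trivially on $\lt$ but not on $T$.

Now let $G$ have rank $\le2$ and not be absolutely simple.
Tori of rank $\le2$ are rational \cite[\S4.9]{V}.
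A form of $\GL_2$ is an inner twist of some $\UU_2(L)$, so it is Cayley.
In the remaining cases $G$ is a product of two groups of rank $1$, a Weil restriction of a group of type $\TA_1$, or a form of $\SO_4$.
For $p\ne2$ these are Cayley by Remark \ref{rem:known}.
For $p=2$ they are not: $W$ contains a nontrivial element that is congruent to $1$ modulo $2$ on cocharacters,
and this element acts trivially on $\lt$. \qed
\end{subsec}

\section{The groups of types $\TA_2$ and $\GG$}\label{sec:rank2}

\begin{subsec}\label{ss:D}
Let $D=\Sym_3\times\langle\ve\rangle$ act on the tori
\[
T_0=\{x\in\Gm^3\mid x_1x_2x_3=1\},\qquad T_1=\Gm^3/\Gm,
\]
with $\Sym_3$ permuting the coordinates and $\ve$ acting by inversion. Let $\lt_0,\lt_1$ be their Lie algebras.
Extend $\sgn$ to $D$ by $\sgn(\ve)=1$.
As in \cite[\S5]{B}, the isomorphism $T_1\to T_0$, $[x]\mapsto(x_2/x_3,x_3/x_1,x_1/x_2)$,
identifies the two actions up to the automorphism of $D$ that fixes $\ve$ and multiplies transpositions by $\ve$.

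The pair $(T_0,D)$ is the maximal torus and Weyl group of the split group $\GG$.
The diagonal tori of $\SU_3(L)$ and $\PGU_3(L)$ are the twists of $T_0$ and $T_1$ by $L$ through the central element $\ve$, with $W=\Sym_3$.
Hence a $D$-equivalence $T_i\times\A^r\sim\lt_i\times\A^r$, for either value of $i$,
shows that $G\times\Gm^r$ is Cayley for all $G$ of type $\TA_2$ or $\GG$.
\end{subsec}

\begin{proposition}\label{prop:line}
If $p\ne2$ and $G$ has type $\TA_2$ or $\GG$, then $G\times\Gm$ is Cayley.
\end{proposition}

\begin{proof}
The function $e_2/e_1$ on $\Gm^3$ is homogeneous of degree $1$ and is inverted by $\ve$.
So $x\mapsto([x],e_2/e_1)$ is a $D$-equivariant birational map $\Gm^3\dashrightarrow T_1\times\Gm$, where $\ve$ inverts the last factor.
The substitution $x\mapsto(1-x)/(1+x)$ turns inversion into a change of sign.
Therefore the representation $\A^3$, with $\ve=-1$, is equivalent to a line bundle over $T_1$.
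It is also an affine line bundle over $\lt_1$.
As $D$ acts faithfully on $T_1$ and $\lt_1$, Lemma \ref{lem:90} gives $T_1\times\A^1\sim\lt_1\times\A^1$.
\end{proof}

The translation used in the next proof is borrowed from \cite[Appendix B]{B}.

\begin{proposition}\label{prop:3}
If $p=3$, then every group of type $\TA_2$ or $\GG$ is Cayley.
\end{proposition}

\begin{proof}
Put $x_i=(z_i+1)/(z_i-1)$. Then $T_0$ becomes the surface $e_2(z)=-1$, and $\ve$ acts by $z\mapsto-z$.
In characteristic $3$,
\[
e_2(z_1+\lambda,z_2+\lambda,z_3+\lambda)=e_2(z)+2\lambda e_1(z).
\]
So the surface meets a general $\Ga$-orbit exactly once, and $T_0\sim\A^3/\Ga=\lt_1$.
By \S\ref{ss:D} we have $\lt_0\simeq\lt_1\otimes\sgn$.
The function $\varphi=e_1^{-3}\prod_{i<j}(z_i-z_j)$ is well defined on $\lt_1$, is homogeneous of degree $0$, and transforms by $\sgn$.
Hence $z\mapsto\varphi(z)z$ gives $\lt_1\sim\lt_1\otimes\sgn$. Thus $T_0\sim\lt_0$.
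\end{proof}

For $p=0$ the following result is due to Popov \cite[Appendix]{LPR} when $K$ is algebraically closed,
and to Borovoi \cite[Theorem 4.3]{B} when $K_\zeta$ is a field.

\begin{proposition}\label{prop:SU}
If $p\ne3$, then $\SU_3(K_\zeta)$ is Cayley.
\end{proposition}

\begin{proof}
Let $U=\UU_1(K_\zeta)\subset\PP^1$.
The closure of $T=\{u_1u_2u_3=1\}$ in $(\PP^1)^3$ is the zero set of a symmetric trilinear form.
It meets the diagonal in the three points of $U[3]$, and these are $K$-rational by the choice of $K_\zeta$.
Choose a coordinate on $\PP^1$ in which they are $0,1,\infty$, and write the form as $c_0+c_1e_1+c_2e_2+c_3e_3$.
Restriction to the diagonal gives $c_0=c_3=0$ and $3(c_1+c_2)=0$.
So $T$ is equivalent to the surface $e_1=e_2$, which meets a general $\Gm$-orbit exactly once.
Thus $T\sim T_1$ for the action of $\Sym_3$, and $T_1\sim\lt_1$ by Proposition \ref{prop:PGL}.
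Finally $\lt_1\simeq\lt_0\simeq\lt$ as $\Sym_3$-modules, since $p\ne3$.
\end{proof}

\begin{subsec}
We now construct an obstruction. Let $K$ be perfect, $p\ne3$, and let $W$ be $\Sym_3$ or $D$.
Fix a $3$-cycle $\rho$ and a primitive cube root of unity $\omega\in\ov K$.
Define $\kappa\colon\Gal(\ov K/K)\to\{\pm1\}$ by $\gamma(\omega)=\omega^{\kappa(\gamma)}$, and put
\[
\Lambda=W\times\Gal(\ov K/K),\qquad \Lambda_0=\{(w,\gamma)\in\Lambda\mid\sgn(w)=\kappa(\gamma)\}.
\]
Let $S$ be a smooth projective geometrically integral $K$-surface with an action of $W$ in which $\rho\ne1$.
The fixed locus of $\rho$ in $S_{\ov K}$ is smooth.
Let $\Phi(S)$ be the set of its components on whose normal spaces $\omega$ is an eigenvalue of $\rho$.
Elements of $\Lambda_0$ preserve the eigenvalues of $\rho$, and the other elements of $\Lambda$ invert them.
So $\Lambda_0$ acts on $\Phi(S)$. Let $\iota(S)\in\Z/2$ be the parity of the number of orbits.
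\end{subsec}

\begin{lemma}\label{lem:iota}
\begin{enumerate}
\item[(a)] $\iota(S)$ is an equivariant birational invariant.
\item[(b)] $\iota(S)=1$ if $S=\PP(\lt\oplus K)$ for a group of type $\TA_2$ or $\GG$,
or if $S$ has an equivariant fibration that is geometrically a $\PP^1$-bundle over $\PP^1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Equivariant birational maps of surfaces factor into blow-ups of $\Lambda$-orbits and their inverses.
Consider the blow-up of an orbit $O$; we may assume that its points are fixed by $\rho$.
A point with eigenvalues $(\lambda,\lambda)$ is replaced by a fixed curve with normal eigenvalue $\lambda$.
A point with eigenvalues $\lambda\ne\lambda'$ is replaced by two fixed points, with eigenvalues $(\lambda,\lambda'/\lambda)$ and $(\lambda',\lambda/\lambda')$.
In particular, $(\omega,\omega^2)$ is replaced by $(\omega,\omega)$ and $(\omega^2,\omega^2)$.
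So the $\Lambda_0$-set $\Phi(S)$ does not change if $O$ consists of isolated fixed points.

If $O$ lies on fixed curves, each of its points produces a new isolated point of type $(\omega,\omega^2)$.
Then $\Phi(S)$ gains a copy of $O$.
The normal eigenvalue divides $O$ into two $\Lambda_0$-stable halves.
A transposition exchanges these halves and normalizes $\Lambda_0$. Hence the number of new orbits is even.

(b) On $\PP(\lt\oplus K)$ there are three fixed points, the eigenlines of $\rho$.
Each has type $(\omega,\omega^2)$ and is fixed by $\Lambda_0$.

Now let $S$ be a $\PP^1$-bundle.
If $\rho$ acts trivially on the base, the fixed locus consists of two sections with normal eigenvalues $\omega$ and $\omega^2$, so $|\Phi(S)|=1$.
Otherwise $\rho$ preserves exactly two fibers. They have normal eigenvalues $\omega$ and $\omega^2$, and a transposition exchanges them.
If they are fixed pointwise, then again $|\Phi(S)|=1$.
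If not, the first fiber contains fixed points of types $(\omega,\omega)$ and $(\omega,\omega^2)$,
and the second contains fixed points of types $(\omega^2,\omega)$ and $(\omega^2,\omega^2)$.
Then $\Phi(S)$ has three elements, each fixed by $\Lambda_0$.
\end{proof}

\begin{proposition}\label{prop:neg}
Let $p\ne3$. Let $G$ be the split group $\GG$, or $\SU_3(L)$ with $L\not\simeq K_\zeta$, or $\PGU_3(L)$ with $L$ a field.
Let $T$ be the torus of \S\ref{ss:D}.
Then $\iota(T)=0$ over the perfect closure of $K$, and $G$ is not Cayley.
\end{proposition}

\begin{proof}
Passing to the perfect closure does not affect the hypotheses.
Compactify $T$ to the toric del Pezzo surface $S$ of degree $6$.
The element $\rho$ rotates the boundary hexagon and has no fixed point on it.
Hence $\Phi(S)=T^\rho(\ov K)\simeq\Z/3$, all three points being of type $(\omega,\omega^2)$.
The group $\Lambda_0$ acts on it by group automorphisms, so $\iota(S)=0$ as soon as this action is nontrivial.

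For $\GG$, the element $\ve\in\Lambda_0$ acts by $-1$.
Let $\chi_L$ be the quadratic character of $L$.
For $\SU_3(L)$ the fixed points are $(u,u,u)$ with $u^3=1$, and $(w,\gamma)$ acts by $\kappa(\gamma)\chi_L(\gamma)$.
For $\PGU_3(L)$ they are $[1,u,u^2]$, and $(w,\gamma)\in\Lambda_0$ acts by $\sgn(w)\kappa(\gamma)\chi_L(\gamma)=\chi_L(\gamma)$.
Since $\Lambda_0$ maps onto the Galois group, the action is nontrivial in all cases.
By Lemma \ref{lem:iota}, $T\not\sim\lt$.
\end{proof}

This completes the proof of Theorem \ref{thm:field}.

\section{Stably Cayley real groups}\label{sec:stable}

From now on $U=\UU_1$ is the real circle, and $N$ denotes the norm from $F\otimes_\R\C$ to $F$, for any field $F\supset\R$.
Thus $H^1(F,U)$ is $F^\times$ modulo norms.

\begin{subsec}\label{ss:adm}
Let $G$ be stably Cayley, and put $\ov T=T/Z$ and $z=\dim Z$.
Over $\C$, Lemma \ref{lem:90} gives $T\sim\ov T\times\A^z$, so $\ov G_\C$ is stably Cayley.
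By \cite[Theorem 0.2]{BK} it is a direct product of groups from \eqref{eq:list}.

The decomposition of a semisimple group into directly indecomposable normal subgroups is unique.
Indeed, direct factors correspond to the sets of simple components whose projectors preserve the character lattice,
and these sets form a Boolean algebra.
So $\Gamma$ permutes the complex factors, and all factors of $\ov G$ are admissible.

For an admissible factor, the part of $\X(\mu)$ belonging to it is zero, or an induced module, or $\Z/n$ with the action $\pm1$.
This gives the formula $H^1(\Gamma,\X(\mu))=\F_2^I$ stated in the Introduction.
\end{subsec}

\begin{subsec}
Let $G$ be any real reductive group with admissible factors, and let $\ov T_i$ and $W_i$ correspond to $i\in I$.
A cocycle for $\Gamma$ in $\X(\mu)$ is the same thing as a homomorphism $\mu\to U$.
Push out the universal covering along a homomorphism representing the $i$-th basis vector of $\F_2^I$.
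This gives an equivariant $U$-torsor over $\ov T_i$, with generic equation $N(u)=f_i$ for some $f_i\in\R(\ov T_i)^{W_i}$.
For a subspace $C\subset\F_2^I$ with basis $w_1,\dots,w_d$, let $Y_C$ be the $W$-variety over $\ov T$ defined by
\begin{equation}\label{eq:Y}
N(u_k)=\prod_{i\,:\,(w_k)_i=1}f_i,\qquad k=1,\dots,d.
\end{equation}
Up to equivalence it does not depend on the basis, because $N$ is multiplicative and squares are norms.
\end{subsec}

\begin{lemma}\label{lem:code}
If $C=C(G)$ has dimension $d$, then $T\sim Y_C\times\A^{z-d}$.
Consequently, whether $G$ is Cayley depends only on $\ov G$, $C(G)$ and $z$.
\end{lemma}

\begin{proof}
Write $Z=Z'\times U^b$ with $Z'$ quasi-trivial, so that $H^1(\Gamma,\X(Z))=\F_2^b$.
Since $\mathrm{GL}_b(\Z)\to\mathrm{GL}_b(\F_2)$ is onto,
we may assume that the projections $\chi_k\colon Z\to U$ have images $w_1,\dots,w_d,0,\dots,0$ in $\F_2^I$.

The $Z$-torsor $T\to\ov T$ is the push-out of the universal covering along $\mu\to Z$, and it descends to $F_0=\R(\ov T)^W$.
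Its $Z'$-component is trivial.
Its $k$-th $U$-component has a class in $H^1(F_0,U)$ that depends additively on $\chi_k|_\mu$.
If $\chi_k|_\mu$ is a coboundary, it factors through $R_{\C/\R}\Gm\to U$, and the class vanishes.
So the class depends only on the image of $\chi_k$ in $\F_2^I$.
This gives the first assertion. The second follows because $\lt\simeq\Lie(\ov T)\times\A^z$.
\end{proof}

\begin{subsec}\label{ss:twists}
We describe some twists of $\ov T_i$ by $W_i$-torsors over a field $F\supset\R$.

Let $i\in P$ be an outer form of $\PGL_{2n}$.
Every \'etale $F$-algebra $A$ of degree $2n$ gives the twist $U(A)/U$, where $U(A)=R_{A/F}U$.
The torsor $N(u)=f_i$ becomes $U(A)\to U(A)/U$, since $C(\UU_{2n})=\F_2$.

Let $i\notin P$. Put $A=\prod_{j=1}^mF[x]/(x^2-d_j)$ with $d_j\in F^\times$, and write $A^\times$ for $R_{A/F}\Gm$.
For an inner form of $\PGL_{2m}$ we have the twist $A^\times/\Gm$.
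For a form of $\SO_{2m+1}$ or $\SO_{2m}$ we have the twist $A^\times/\Gm^m$, with coordinates $y_j=x_j/\bar x_j$.
The $d_j$ are arbitrary, except that for $\SO_{2m}$ we must have $\prod d_j=\delta$ modulo squares.
Here $\delta=1$ for inner forms of the split group and $\delta=-1$ for outer forms.

In these cases the torsor comes from a double covering, obtained by extracting a square root of the determinant or of $\prod y_j$.
On $A^\times$ both of these equal the norm $N_A(x)$, up to the square of a geometric character.
Since $A^\times$ is a torsor under a split torus over the twist of $\ov T_i$,
we may replace that twist by $A^\times$ and $f_i$ by $N_A(x)$, without changing the stable birational type of \eqref{eq:Y}.
\end{subsec}

\begin{subsec}\label{ss:ops}
Call $C$ \emph{good} if all twists of $Y_C$, over all fields $F\supset\R$, are stably rational.
If $G$ is stably Cayley, then $C(G)$ is good by Lemmas \ref{lem:twist} and \ref{lem:code}.
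Factors outside $I$ can be ignored, since real tori are rational.
Two operations remove an index $i$ and preserve goodness.

\emph{Projection, for $i\in P$:} replace $C$ by its projection to $\F_2^{I\smallsetminus\{i\}}$.
To see this, take $A=F^{2n}$. Then $U(A)/U$ is rational and $U(A)\to U(A)/U$ has a section, so $f_i$ is a norm.

\emph{Restriction, for $i\notin P$:} replace $C$ by $\{w\in C\mid w_i=0\}$.
To see this, take $d_1=1$. Then $N_A(x)$ is one of a system of birational coordinates on $A^\times$.
Choose a basis of $C$ in which at most one vector involves $i$, and solve the corresponding equation for this coordinate.
\end{subsec}

\begin{lemma}\label{lem:P}
If $C$ is good, then $\F_2^P\subset C$.
\end{lemma}

\begin{proof}
Restrict at all $i\notin P$, obtaining $C'=C\cap\F_2^P$. Suppose that $C'\ne\F_2^P$.
Take a nonzero vector orthogonal to $C'$ with minimal support $P'$, and project away the indices in $P\smallsetminus P'$.
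By minimality, the result is the space of vectors of even weight in $\F_2^{P'}$.
This is the space $C(G')$ of the group $G'=(\prod_{i\in P'}\UU_{2n_i})/U$, with $U$ embedded diagonally.
By Lemma \ref{lem:code}, the torus $U(A)/U$ is then stably rational for every $A=\prod_{i\in P'}A_i$ with $\deg A_i=2n_i$.

Let $F=\R(t)$ and $A_0=F(\sqrt t)\times F(\sqrt{-t})$.
As $n_i\ge2$, we can take $A=A_0\times F(\sqrt t)^k$.
Then $U(A)/U$ is the product of $U(A_0)/U$ and $k$ rational tori.
The lattice of $U(A_0)/U$ is $\{n\in\Z^4\mid\sum n_j=0\}$, and the Galois group $V$ is generated by $-(12)$ and $-(34)$.
The orbit of $(1,0,-1,0)$ has sum $0$ and generates this lattice.
So the lattice is $M_1$, contrary to Example \ref{ex:lattices}.
\end{proof}

\begin{lemma}\label{lem:rest}
Let $C$ be good, and let $w$ be a nonzero vector of $C\cap\F_2^{I\smallsetminus P}$ with minimal support $I'$.
Then $I'$ consists of a single element of $P_1$.
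\end{lemma}

\begin{proof}
By Lemma \ref{lem:P}, projecting away $P$ gives $C\cap\F_2^{I\smallsetminus P}$.
Restricting outside $I'$ then gives $\{0,w\}$.
So the torus $N(u)=N_A(x)$ is stably rational for every $A=\prod_{i\in I'}A_i$ with the $A_i$ as in \S\ref{ss:twists}.

Let $F=\R(t)$. We claim that we cannot have all $d_j$ in $\{t,-t,-1\}$ with both $t$ and $-t$ occurring.
Indeed, in that case we can multiply together the variables belonging to isomorphic fields.
The torus becomes the product of a quasi-trivial torus and the torus
\[
N(u)\,N_{F(\sqrt t)/F}(x)\,N_{F(\sqrt{-t})/F}(x')=1 .
\]
The quotient of the latter by its split subtorus $\Gm^2$ has the lattice $\{n\in\Z^3\mid n_1\equiv n_2\equiv n_3\bmod2\}$,
with $V$ acting by even sign changes.
The orbit of $(1,1,1)$ has sum $0$ and generates this lattice, which is therefore $M_1$. This proves the claim.

Suppose that $|I'|\ge2$. Take $d_1=-t$ in one factor and $d_1=t$ in the others.
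In each factor of type $\SO_{2m}$ take $d_2=\pm t$, the sign being dictated by $\delta$.
Take all the remaining $d_j$ equal to $-1$. This contradicts the claim.

Suppose that $I'=\{i\}$ with $i\notin P_1$, so that $m\ge2$.
The choice $(t,-t,-1,\dots,-1)$ contradicts the claim, unless it is not allowed.
That happens only for a form of $\SO_{2m}$ with $\delta=(-1)^m$.
In this last case $\ov T_i$ has the twists $T'\times U^{m-2}$, where $T'$ is any twist of the maximal torus of the split group $\SO_4$.
The factors $U$ contribute only norms to $f_i$.
By Lemma \ref{lem:code}, all twists of the maximal torus of $(\SL_2\times\SL_2\times U)/\mu_2$ are then stably rational.
For this group $\Pi=(\Z/2)^3$ and the lattice is $M_2$, contrary to Example \ref{ex:lattices}.
\end{proof}

\begin{subsec}\label{ss:ac}\emph{Proof of the implication} (a)$\Rightarrow$(c) \emph{in Theorem \ref{thm:stable}.}
The factors are admissible by \S\ref{ss:adm}, and $C=C(G)$ is good.
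By Lemma \ref{lem:P}, $C=\F_2^P\oplus(C\cap\F_2^{I\smallsetminus P})$.
The second summand is spanned by its nonzero vectors of minimal support.
By Lemma \ref{lem:rest} these are basis vectors indexed by elements of $P_1$. \qed
\end{subsec}

\section{Products with exceptional factors}\label{sec:products}

\begin{proposition}\label{prop:pos}
Let $G$ satisfy condition {\rm(c)} of Theorem \ref{thm:stable} and the hypothesis of part {\rm(i)} or {\rm(ii)} of Theorem \ref{thm:real}.
Then $G$ is Cayley.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:code} and inner twisting, we may replace $G$ by the direct product of $\Gm^{z-|J|}$,
the groups $\UU_{2n_i}$ for $i\in J$, and the factors of $\ov G$ outside $J$.
Write $G=G'\times G''$, where $G'$ is the product of the exceptional factors.
The group $G''$ is Cayley by Theorem \ref{thm:field} and Remark \ref{rem:known}. This settles case (i).

Next, $\lt''\sim Y\times\A^s$ for some $Y$. Indeed, the center contributes $\A^z$.
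If the Weyl group of an absolutely simple factor $H$ does not contain $-1$, it acts faithfully on $\PP(\lt_H)$,
and Lemma \ref{lem:90} gives
\begin{equation}\label{eq:free}
\lt_H\sim\PP(\lt_H)\times\A^1 .
\end{equation}
For type $\TA_{2k}$ with $k\ge2$, Proposition \ref{prop:PGU} gives a factor $\A^2$ instead.
For complex factors we apply Weil restriction to these equivalences.

It remains to show that $T'\times\A^s\sim\lt'\times\A^s$.
For an absolutely simple exceptional factor $H$ we have $T_H\times\A^1\sim\lt_H\times\A^1$ by Proposition \ref{prop:line}.
The line reappears on the right, so one line suffices to treat all such factors in turn.
After that, \eqref{eq:free} provides $a$ further lines.
For $H=R_{\C/\R}\GG$, Weil restriction of Proposition \ref{prop:line} gives $T_H\times\A^2\sim\lt_H\times\A^2$.
Since $s+a\ge2$ whenever such factors occur, they too can be treated in turn.
\end{proof}

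\begin{proof}[Proof of Theorem \ref{thm:stable}]
The implication (b)$\Rightarrow$(a) is trivial, and (a)$\Rightarrow$(c) is \S\ref{ss:ac}.
If $G$ satisfies (c), then so does $G\times\Gm^2$, and for this group $s\ge2$. So Proposition \ref{prop:pos} gives (b).
\end{proof}

The proof of the next proposition includes an equivariant form of the ruled residue theorem of Ohm \cite{Ohm}.

\begin{proposition}\label{prop:product}
Let $K$ have characteristic $0$, and let $H$ be one of the groups of Proposition \ref{prop:neg}.
Let $H'$ be a split semisimple group whose Weyl group contains $-1$. Then $H\times H'$ is not Cayley.
\end{proposition}

\begin{proof}
Let $T,W$ belong to $H$, let $T'$ be a split maximal torus of $H'$, and put $r=\dim T'$.
Suppose that $T\times T'\sim\lt\times\lt'$.

\emph{Step 1: a valuation.}
The element $-1$ is a product of reflections in $r$ pairwise orthogonal roots. They generate a group $B\simeq(\Z/2)^r$.
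Choose linear coordinates $x_1,\dots,x_r$ on $\lt'$ and local parameters $y_1,\dots,y_r$ at $1\in T'$, all defined over $K$,
such that the $i$-th reflection changes the signs of $x_i$ and $y_i$ only. Put
\[
\Omega=\ov K(T\times T')\subset\ov K(T)((y_1))\cdots((y_r)).
\]
The exponent of the leading monomial defines a $\Lambda$-invariant valuation $v\colon\Omega^\times\to\Z^r$ with residue field $k=\ov K(T)$.
By assumption $\Omega=\Omega_0(x_1,\dots,x_r)$, where $\Omega_0=\ov K(\lt)$ is $\Lambda$-stable and the $x_i$ are $\Lambda$-fixed.
Since $x_i/y_i$ is $B$-invariant, $v(x_i)\equiv v(y_i)$ modulo $2\Z^r$.
Hence the $v(x_i)$ are linearly independent.

If $v$ were trivial on $\Omega_0$, distinct monomials in the $x_i$ would have distinct values, and $k$ would be $\Omega_0$.
This would give $T\sim\lt$, contrary to Proposition \ref{prop:neg}.
So $v$ is nontrivial on $\Omega_0$.
Then for some $i$ the value group of $\Omega_1=\Omega_0(x_j\mid j\ne i)$ has rank $r$. Put $x=x_i$, so that $\Omega=\Omega_1(x)$.
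By Abhyankar's inequality, the residue field $k_1$ of $\Omega_1$ has transcendence degree $\le1$ over $\ov K$.
Thus $k$ is transcendental over $k_1$.

\emph{Step 2: a ruling with a section.}
Extend $v$ to $\ov\Omega_1(x)$, where $\ov\Omega_1$ is an algebraic closure.
Factor an element whose residue is transcendental over $k_1$ into linear factors, and scale each of them to have value $0$.
One of these factors, say $(x-\alpha)/\beta$, has a residue $\tau$ that is transcendental over $k_1$.
Hence $v$ is the Gauss valuation with respect to $(x-\alpha)/\beta$.
Its residue field is $\ov k_1(\tau)$, and polynomials in $x$ of value $\ge0$ have residues in $\ov k_1[\tau]$.

Let $k'$ be the algebraic closure of $k_1$ in $k$.
It is $\Lambda$-stable and has transcendence degree $1$ over $\ov K$, so it is rational by L\"uroth's theorem.
The smooth projective $k'$-curve $\mathcal C$ with function field $k$ is geometrically dominated by the $\tau$-line, so it has genus $0$.

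Consider the residues of the polynomials in $\Omega_1[x]$ of value $\ge0$. They form a $\Lambda$-stable subset of $k$.
This subset contains a nonconstant function on $\mathcal C$.
Indeed, if $g$ is the minimal polynomial of $\alpha$ over $\Omega_1$, then $v(g^e/h)=0$ for some $e\ge1$ and $h\in\Omega_1^\times$.
The residue of $g^e/h$ is a nonzero polynomial divisible by $\tau$.
All functions in the subset are polynomials in $\tau$, so their only possible pole on $\mathcal C$ is the image of $\tau=\infty$.
This point is therefore $k'$-rational and $\Lambda$-invariant.

\emph{Step 3: the contradiction.}
By Step 2, some smooth projective $W$-model of $T$ has an equivariant fibration in curves of genus $0$ over a geometrically rational curve,
with an invariant section.
If two $(-1)$-curves in a fiber meet, they form the whole fiber, and the section meets exactly one of them.
So they lie in different $\Lambda$-orbits.
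Every orbit of $(-1)$-curves in fibers can therefore be contracted.
Repeating this, we reach a surface that is geometrically a $\PP^1$-bundle over $\PP^1$.
Lemma \ref{lem:iota} gives $\iota(T)=1$, contrary to Proposition \ref{prop:neg}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real}]
Parts (i) and (ii) follow from Theorem \ref{thm:stable} and Proposition \ref{prop:pos}.
In part (iii) the condition $s=0$ means that $G$ is semisimple and that $-1$ lies in the Weyl group of every factor,
except for the $a$ exceptional factors of type $\TA_2$.
If $a=0$, then $G_\C=\GG\times H'$ with $-1$ in the Weyl group of $H'$, and we apply Proposition \ref{prop:product} over $\C$.
If $a=1$, then $G$ is an inner twist of $H\times H'$, where $H$ is $\SL_{3,\R}$ or $\PGU_3$ and $H'$ is split with $-1$ in its Weyl group.
We apply the same proposition over $\R$.
\end{proof}

\end{document}
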